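# The Intuitionistic Equivalential Calculus Is Not Finitely Axiomatizable by Substitution and Detachment

Claude

*Autonomous unpublished manuscript*

**Abstract**. Since 1973, the theorems of intuitionistic equivalence have been axiomatized with the help of a rule beyond substitution and detachment. We prove that no finite set of axioms makes an extra rule unnecessary. The same holds for every intermediate logic except classical logic, and for many relevance, substructural, and modal logics. Once implication, conjunction, or disjunction is added to intuitionistic equivalence, however, a single axiom suffices.

## 1. The Question and its History

In 1929, Leśniewski [Lesniewski1929] axiomatized the classical equivalential calculus with just two rules, substitution and detachment (which yields $\beta$ from $E\alpha\beta$ and $\alpha$). He also observed that its theorems are the formulas in which every variable occurs an even number of times. Łukasiewicz [Lukasiewicz1939] and Meredith [Meredith1963] found single axioms of the least possible length. The list of such axioms was closed when Wos, Ulrich, and Fitelson [Wos2002] added XCB $= EpEEEpqErqr$.

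The intuitionistic calculus has a different history. Tax [Tax1973] showed that the purely equivalential theorems of intuitionistic logic follow from the one axiom

$$EEEqEqpEEqEqpEpEpErsEEpsErp,$$

but he used, besides substitution and detachment, a third rule:

$$\text{from } \alpha \text{ infer } E\beta E\beta\alpha .$$

We call this *Tax's rule*. Kabziński and Wroński [Kabzinski1975] went on to supply the algebraic semantics of the calculus. When Kabziński, Porębska, and Wroński [Kabzinski1979] gave a basis for equivalence with negation, they kept the rule, with its arguments reversed. The question left standing is whether finitely many axioms can take its place.[1]

Precedents point both ways. Lemmon [Lemmon1965] showed that the modal logic T has no finite axiomatization by substitution and detachment alone. On the other hand, Hodgson [Hodgson1998] studied equivalential axioms with the extra rule of reverse detachment (which yields $\alpha$ from $E\alpha\beta$ and $\beta$), and [Wos2002] shows that XCB can do without that rule.

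We answer Tax's question negatively, and determine which further connectives change the answer. Let $L$ be an intermediate logic, intuitionistic and classical logic included. Let $F$ be a set of connectives that contains $E$ and is drawn from $E$, $N$, $C$, $K$, $A$ (equivalence, negation, implication, conjunction, disjunction). Write $L_F$ for the set of theorems of $L$ built from $F$. Unless we say otherwise, the rules are substitution and detachment *for $E$*.

**(A)** *If $F$ is $\{E\}$ or $\{E,N\}$ and $L$ is not classical, then $L_F$ has no finite set of axioms. It has no set of axioms with a bounded number of variables, even when reverse detachment is allowed.*

**(B)** *If $F$ contains $C$, $K$, or $A$, so that implication is definable, then $L_F$ has a single axiom if and only if it is finitely axiomatizable by substitution and modus ponens for implication. This is always so when $L$ is intuitionistic or classical logic. The classical fragment in $E$ and $N$ also has a single axiom.*

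Thus fourteen of the sixteen intuitionistic fragments containing $E$ have single axioms, and the other two have no finite axiomatization. The proof of (A) also covers the equivalential fragments of many logics weaker than intuitionistic logic.

Section 3 draws on the method of [Wos2002]. The long formulas of that proof consist largely of embedded theorems, whose variables occur nowhere else and which pass through detachments as sealed blocks. Reverse detachment is obtained there by planting $Epp$ inside an instance of the axiom. There is a loose resemblance in Section 2, where we plant $Eqq$ and follow it through a proof, which shows how deeply detachment can bury a block. In Section 3, blocks carry a whole axiom system, and reverse detachment is derived first in order to unpack them.[2]

---

[1] We give the question Tax's name because his axiomatization raises it. His axiom and rules are quoted from [Kabzinski1977]. We know of no published answer.

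[2] Packing many axioms into one goes back to Tarski [Lukasiewicz1930], whose construction uses modus ponens for $C$ and the theorems $CpCqp$ and $CpCqCCpCqrr$. The use of equivalential detachment in richer languages goes back to Leśniewski, and we claim no priority for the classical cases of (B). Measuring a truth function by the degree of its polynomial, as we do in Section 2, is a standard device in complexity theory.

## 2. The Proof

All formulas in this section are built from $E$ and $N$. Let $G$ be Gödel's matrix with values $0,\frac12,1$, of which only $1$ is designated. In $G$, $Eab$ is $1$ if $a=b$ and is the smaller of $a$ and $b$ otherwise; $N0=1$ and $N\frac12=N1=0$. Every theorem of a nonclassical intermediate logic is valid in $G$.[3]

We identify each two-valued truth function with its unique multilinear polynomial over the integers modulo 2, with $1$ for truth. Write $[\alpha]$ for the truth function of $\alpha$. Then

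$$[x]=x,\qquad [N\alpha]=1+[\alpha],\qquad [E\alpha\beta]=1+[\alpha]+[\beta],$$

so $[\alpha]$ always has degree at most 1. A *tautology* is a formula with $[\alpha]=1$.

Fix a variable $q$. Put $m(\alpha)=q$ if $[\alpha]=q$, and $m(\alpha)=0$ otherwise. The *trace* $t(\varphi)$ of a formula is the polynomial defined by

$$t(y)=0 \ \text{ for every variable } y,\qquad t(N\alpha)=0,$$
$$t(E\alpha\beta)=[E\alpha\beta]\,\bigl(m(\alpha)+t(\alpha)+t(\beta)\bigr).$$

For each variable $x$, define a second polynomial $\partial_x\varphi$ by

$$\partial_x x=x,\qquad \partial_x y=0\ \text{ for variables } y\ne x,\qquad \partial_xN\alpha=0,$$
$$\partial_xE\alpha\beta=[E\alpha\beta]\,(\partial_x\alpha+\partial_x\beta).$$

To see what these mean, fix a two-valued assignment, and call an occurrence of a subformula *live* if it and all the subformulas containing it are true. Modulo 2, $\partial_x\varphi$ counts the live occurrences of $x$. The trace counts the live left-hand arguments of $E$ that are classically equivalent to $q$, such as the first $q$ in a planted $Eqq$.

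Our first observation is immediate from the definitions.

**1.** *The polynomials $m(\alpha)$, $t(\alpha)$, and $\partial_x\alpha$ vanish wherever $\alpha$ is false. Hence multiplication by $[\alpha]$ leaves each of them unchanged.*

The next is a three-valued counterpart of Leśniewski's criterion.

**2.** *If $\varphi$ is valid in $G$, then $\varphi$ is a tautology and $\partial_x\varphi=0$ for every $x$.*

The values $0$ and $1$ form the classical submatrix of $G$, so $\varphi$ is a tautology. Let $w$ be a two-valued assignment. If $w(x)=0$, then $\partial_x\varphi$ vanishes at $w$, being a multiple of $x$. If $w(x)=1$, let $v$ result from $w$ by lowering the value of $x$ to $\frac12$. We claim that every formula $\psi$ receives under $v$ the value

- $0$, if $\psi$ is false at $w$;
- $\frac12$, if $\psi$ is true at $w$ and $\partial_x\psi$ is $1$ at $w$;
- $1$, if $\psi$ is true at $w$ and $\partial_x\psi$ is $0$ at $w$.

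This is clear for variables, and the inductive step for $N$ is immediate. Let $\psi=E\alpha\beta$. If exactly one of $\alpha,\beta$ is false at $w$, then $v(\psi)=0$. If both are false, then $v(\psi)=1$, and $\partial_x\psi$ vanishes at $w$ by 1. If both are true, their values lie in $\{\frac12,1\}$. Then $v(\psi)=\frac12$ just when exactly one of these values is $\frac12$, that is, just when $\partial_x\alpha+\partial_x\beta$ is $1$ at $w$. This proves the claim. Since $v(\varphi)=1$, it follows that $\partial_x\varphi$ vanishes at $w$.

We can now show that substitution in an axiom never produces a trace of high degree, however complicated the substituted formulas are.

**3.** *If $\varphi$ is valid in $G$ and has at most $k$ variables, then $t(\sigma\varphi)$ has degree at most $k$ for every substitution $\sigma$.*

Let the variables of $\varphi$ be among $x_1,\dots,x_k$. For a polynomial $g$ in these variables, write $g^\sigma$ for $g([\sigma x_1],\dots,[\sigma x_k])$. Each $[\sigma x_i]$ has degree at most 1, so $g^\sigma$ has degree at most $k$. Also $[\sigma\psi]=[\psi]^\sigma$ for every formula $\psi$ in these variables. We show by induction that each such $\psi$ has a polynomial $g_\psi$ in $x_1,\dots,x_k$ for which

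$$t(\sigma\psi)=g_\psi^{\sigma}+\sum_{i=1}^k(\partial_{x_i}\psi)^\sigma\; t(\sigma x_i).$$

If $\psi=x_j$, take $g_\psi=0$. The equation then says that $t(\sigma x_j)=[\sigma x_j]\,t(\sigma x_j)$, which is true by 1. If $\psi=N\alpha$, take $g_\psi=0$ again, and both sides vanish.

If $\psi=E\alpha\beta$, note that $m(\sigma\alpha)$ is either $0$ or $[\sigma\alpha]$. So it equals $\varepsilon[\alpha]^\sigma$ for a constant $\varepsilon\in\{0,1\}$. The equations for $\alpha$ and $\beta$ then give the equation for $\psi$, with

$$g_\psi=[\psi]\,(\varepsilon[\alpha]+g_\alpha+g_\beta).$$

Finally, for $\psi=\varphi$ the sum over $i$ vanishes by 2, and so $t(\sigma\varphi)=g_\varphi^\sigma$.

The other rules act on traces as follows.

**4.** *Let $\alpha$ be a tautology. If $\beta$ is also a tautology, then $t(E\alpha\beta)=t(\alpha)+t(\beta)$. For arbitrary $\beta$, $t(E\beta E\beta\alpha)=[\beta]\,t(\alpha)$.*

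The first equation holds because $[E\alpha\beta]=1$ and $m(\alpha)=0$. For the second, we have $[E\beta\alpha]=[\beta]$, so by 1

$$t(E\beta\alpha)=m(\beta)+t(\beta)+[\beta]\,t(\alpha).$$

Since $E\beta E\beta\alpha$ is a tautology, its trace is $m(\beta)+t(\beta)+t(E\beta\alpha)$, which is $[\beta]\,t(\alpha)$.

Thus detachment, in either direction, merely adds traces, while Tax's rule multiplies them. Regard proofs as trees.

**5.** *Let $\Gamma$ be a set of formulas valid in $G$, each with at most $k$ variables. Suppose that $\varphi$ is proved from $\Gamma$ by substitution, detachment, reverse detachment, and Tax's rule, with at most $d$ uses of Tax's rule on any branch. Then $t(\varphi)$ has degree at most $k+d$.*

Every line of the proof is a tautology. We show by induction on the proof that $t(\sigma\varphi)$ has degree at most $k+d$ for *every* substitution $\sigma$. For members of $\Gamma$ this is 3, and the property is obviously preserved by substitution. After a detachment or reverse detachment, $t(\sigma\varphi)$ is by 4 the sum of the traces of the $\sigma$-instances of the two premisses. After a use of Tax's rule, it is by 4 the product of a polynomial of degree at most 1 and one of degree at most $k+d-1$. This completes the induction.[4]

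It remains to bury a block deeply enough. Let $q,r,p_1,p_2,\dots$ be distinct variables, and put

$$T_0=Eqq,\qquad T_n=Ep_nEp_nT_{n-1}.$$

Each $T_n$ is an intuitionistic theorem. We have $t(T_0)=q$, so 4 gives

$$t(T_n)=q\,p_1\cdots p_n,$$

which has degree $n+1$. Taking $d=0$ in 5, we obtain the following.

**6.** *The intuitionistic theorem $T_n$ cannot be derived by substitution, detachment, and reverse detachment from the formulas that are valid in $G$ and have at most $n$ variables.*

This answers Tax's question. It also proves (A), since for nonclassical $L$ the fragments $L_{\{E\}}$ and $L_{\{E,N\}}$ contain every $T_n$ and are valid in $G$.

Before going on, we record a by-product. Tax's axiom has four variables, so by 5 every proof of $T_n$ in his system contains at least $n-3$ nested uses of his rule. This bound is exact up to an additive constant, since $n$ uses lead from $Eqq$ to $T_n$.

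We now extend the result to logics in which the $T_n$ need not be theorems.

**7.** *Let $\Sigma$ be a set of formulas valid in $G$. Suppose that $\Sigma$ contains $EEqrErq$, and contains $EE\gamma\alpha E\gamma\beta$ whenever it contains $E\alpha\beta$. Then no subset of $\Sigma$ with a bounded number of variables yields all of $\Sigma$ by substitution, detachment, and reverse detachment.*

Put $U_0=Eqr$ and $V_0=Erq$, and let $U_n=Ep_nU_{n-1}$ and $V_n=Ep_nV_{n-1}$. By hypothesis, every $EU_nV_n$ lies in $\Sigma$. We have $t(U_0)=(1+q+r)q=qr$ and $t(V_0)=0$. For any $\alpha$, 1 gives

$$t(Ep_i\alpha)=(1+p_i+[\alpha])\,t(\alpha)=p_i\,t(\alpha).$$

Hence $t(U_n)=qr\,p_1\cdots p_n$ and $t(V_n)=0$. Moreover $m(U_n)=0$, because $[U_n]$ depends on $r$. So $t(EU_nV_n)=qr\,p_1\cdots p_n$, which has degree $n+2$, and 5 applies.

The hypotheses of 7 are weak. Read $E\alpha\beta$ as the lattice conjunction of the implications between $\alpha$ and $\beta$. They are then met by the equivalential fragments of

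- the positive relevance logics B$^+$, T$^+$, E$^+$, and R$^+$;
- intuitionistic linear logic and intuitionistic affine logic;
- the fuzzy logics MTL and BL.

Indeed, each of these logics is sound for the three-element Heyting algebra, proves that conjunction is commutative, and allows replacement of provable equivalents.

The hypotheses are also met by strict equivalence in every normal modal logic from K to S4.3. Such a logic is sound for the reflexive two-element chain, and on the three upward closed subsets of that chain strict equivalence has the table of $G$.

None of these fragments, then, is finitely axiomatizable by substitution and detachment. The argument says nothing about fragments that are not valid in $G$.

---

[3] This is well known; see [Chagrov1997] for the background. A nonclassical intermediate logic is valid in some subdirectly irreducible Heyting algebra with more than two elements. The least, greatest, and second greatest elements of that algebra form a three-element subalgebra.

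[4] Two more rules could be admitted at no cost. One yields $E\alpha\beta$ from $\alpha$ and $\beta$, and is covered by 4. The other yields $E\alpha\gamma$ from $E\alpha\beta$ and $E\beta\gamma$. When its premisses are tautologies, $t(E\alpha\gamma)=t(E\alpha\beta)+t(E\beta\gamma)+m(\beta)$, and $m(\beta)$ has degree at most $1\le k$.

## 3. The Single Axioms

Fix $L$ and $F$. A *theorem* is now a member of $L_F$, and *derivable* refers to substitution and detachment for $E$. Note that $E\alpha\beta$ is a theorem whenever $\alpha$ and $\beta$ are.

We adopt the block notation of [Wos2002]. Each occurrence of a boldface letter stands for an alphabetical variant of a given formula, in variables that occur nowhere else in the formula displayed. In particular, $\mathbf I$ stands for a variant of $Epp$, and $\mathbf S$ for a variant of $EEpqEqp$. A *square* is a formula $E\gamma\gamma$, and a formula is *squarable* if one of its substitution instances is a square.

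Reverse detachment will be used in the following form, which we call *splitting*.

**8.** *Suppose that $\mathbf S$ and $E\alpha\beta$ are derivable, that $\alpha$ and $\beta$ share no variable, and that one of $\alpha,\beta$ has a derivable instance. Then both $\alpha$ and $\beta$ are derivable.*

By $\mathbf S$, the formula $E\beta\alpha$ is derivable too, so we may suppose that it is $\alpha$ that has a derivable instance. Make the corresponding substitution in $E\alpha\beta$, leaving $\beta$ untouched, and detach to obtain $\beta$. Then $E\beta\alpha$ gives $\alpha$.

**9.** *For any squarable theorems $\delta_1,\dots,\delta_m$, there is one theorem from which $Epp$ and all the $\delta_i$ are derivable.*

First let $\delta$ and $\delta'$ be squarable theorems, with square instances $\theta$ and $\theta'$. Let $\mathbf D$ and $\mathbf D'$ be variants of $\delta$ and $\delta'$, and put

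$$\langle\delta,\delta'\rangle=EE\mathbf D\mathbf IE\mathbf I\mathbf D'.$$

This is a theorem, and it is squarable, since it has the instance $EE\theta\theta'E\theta\theta'$. Together with $\mathbf I$ and $\mathbf S$ it yields both $\delta$ and $\delta'$. For its right half has the derivable instance $E\theta'\theta'$, so splitting gives both halves, and each half can then be split in turn.

By repeated pairing, we obtain one squarable theorem $\delta$ from which, given $\mathbf I$ and $\mathbf S$, all the $\delta_i$ are derivable. Let $\mathbf P$ be a variant of $\langle\delta,Epp\rangle$. The theorem we want is

$$X=EE\mathbf I\mathbf P\mathbf S.$$

Let $\theta_0$ be a square instance of $\delta$, and put $\theta_{i+1}=E\theta_i\theta_i$. Every $\theta_i$ is an instance of $\mathbf I$. The formula $\theta_2=EE\theta_0\theta_0E\theta_0\theta_0$ is also an instance of $\mathbf P$ and of $\mathbf S$. Since the three blocks of $X$ can be instantiated independently, we have this derivation.

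| Justification | Line |
|---|---|
| axiom | a. $EE\mathbf I\mathbf P\mathbf S$ |
| a, with $\mathbf I$, $\mathbf P$, $\mathbf S$ all becoming $\theta_2$ | b. $E\theta_3\theta_2$ |
| a, with $\mathbf I$ becoming $\theta_3$ and $\mathbf P$ becoming $\theta_2$ | c. $EE\theta_3\theta_2\mathbf S$ |
| detachment from c and b | d. $\mathbf S$ |
| splitting a, by d | e. $E\mathbf I\mathbf P$ |
| substitution in d | f. $\theta_2$ |
| splitting e, by f | g. $\mathbf I$ and $\mathbf P$ |

From d and g we obtain $\delta$, and hence every $\delta_i$.

Suppose now that $F$ contains $C$, $K$, or $A$. Let $\alpha\supset\beta$ abbreviate the first of

$$C\alpha\beta,\qquad E\alpha K\alpha\beta,\qquad EA\alpha\beta\beta$$

that is available. Each is intuitionistically equivalent to $C\alpha\beta$. With implication in hand, the restriction to squarable theorems can be lifted.

**10.** *For every theorem $\alpha$ there is a squarable theorem $\hat\alpha$ such that $\alpha$ is derivable from $\hat\alpha$, $Epp$, and $EEppEqq$.*

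We may assume that $p,r,s,u,v$ do not occur in $\alpha$. Put

$$\lambda=EE(Epp\supset r)(s\supset s)\,r,\qquad \mu=E(u\supset\alpha)(v\supset v),\qquad \hat\alpha=E\lambda E\mu\alpha .$$

The formula $\lambda$ is a theorem because $E(Epp\supset r)(s\supset s)$ is equivalent to $r$. The formula $\mu$ is a theorem because both its halves are. So $\hat\alpha$ is a theorem.

Substituting $\alpha$ for $r$, $Epp$ for $u$, and $s$ for $v$ makes $\lambda$ and $E\mu\alpha$ identical, so $\hat\alpha$ is squarable. Substituting instead $Epp$ for $r$ and $s$, and $\alpha$ for $u$ and $v$, turns $\lambda$ into an instance of $EEppEqq$ and $\mu$ into a square. Two detachments then give $\alpha$.

The last step replaces modus ponens by detachment.

**11.** *If $L_F$ is finitely axiomatizable by substitution and modus ponens for $\supset$, then it is finitely axiomatizable by substitution and detachment for $E$.*

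Write $J(\alpha,\beta)$ for $(\alpha\supset\beta)\supset\beta$, and $\eta$ for $J(q,r)$. Take the following axioms:

(i) $J(\alpha,r)$ for each of the given axioms $\alpha$, written without the variable $r$;

(ii) $E\,J(p,\eta)\,E\,J(p\supset q,\;p\supset\eta)\;\eta$;

(iii) $E\,J(p,p)\,p$.

Clearly (i) and (iii) are theorems. As for (ii), $q$ implies $\eta$, so $p\supset q$ implies $p\supset\eta$. Hence $J(p\supset q,\,p\supset\eta)$ is equivalent to $p\supset\eta$. Since $\eta$ implies $p\supset\eta$, the formula $E(p\supset\eta)\eta$ is equivalent to $(p\supset\eta)\supset\eta$, which is $J(p,\eta)$. Thus (ii) is a theorem.

Every theorem $\alpha$ has a proof by modus ponens from substitution instances of the given axioms. We show by induction on that proof that $J(\alpha,\gamma)$ is derivable from (i) and (ii) for every $\gamma$. For instances of the given axioms, use (i). Suppose that $\beta$ comes from $\alpha$ and $\alpha\supset\beta$, and let $\eta'=J(\beta,\gamma)$. By the inductive hypothesis, $J(\alpha,\eta')$ and $J(\alpha\supset\beta,\,\alpha\supset\eta')$ are derivable. Two detachments from an instance of (ii) then give $\eta'$, as required.

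In particular $J(\alpha,\alpha)$ is derivable for every theorem $\alpha$, and (iii) gives $\alpha$.

We can now assemble the proof of (B). Suppose that $L_F$ is finitely axiomatizable with modus ponens. By 11 it has axioms $\alpha_1,\dots,\alpha_m$ with detachment. Apply 9 to the squarable theorems $\hat\alpha_1,\dots,\hat\alpha_m$ and $EEppEqq$. By 10, the resulting theorem is a single axiom. Conversely, a single axiom for detachment, together with $Epq\supset(p\supset q)$, is a finite axiomatization with modus ponens.

That the intuitionistic fragments are finitely axiomatizable with modus ponens is standard. One takes the two axioms of positive implication for $\supset$, the formulas

$$Epq\supset(p\supset q),\qquad Epq\supset(q\supset p),\qquad (p\supset q)\supset((q\supset p)\supset Epq),$$

and the usual axioms, written with $\supset$, for those of $K$, $A$, $N$ that belong to $F$. Completeness follows from the canonical Kripke model, whose worlds are the proper theories, required to be prime if $A\in F$. That argument needs only modus ponens and the deduction theorem for $\supset$, so it does not matter that $\supset$ may be an abbreviation. Adding Peirce's law gives the classical fragments.

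There remains the classical fragment in $E$ and $N$. Take Meredith's single axiom $EEpEqrErEpq$ for classical equivalence [Meredith1963], together with $EENpqENqp$. Both become squares when their variables are identified, so by 9 it is enough to show that the pair is complete.

Let $\varphi$ be a tautology, let $q$ be a variable not in $\varphi$, and write $O$ for $EqNq$. Meredith's axiom yields all instances of the purely equivalential tautologies. With their help, the second axiom yields $EN\alpha E\alpha O$ for every $\alpha$. By induction, therefore, $\varphi$ is derivably equivalent to a formula built by $E$ from $O$ and the variables of $\varphi$. That formula is a tautology, so each of these variables occurs in it an even number of times, and so does $O$. By Leśniewski's criterion it is an instance of an equivalential tautology. Hence $\varphi$ is derivable, and (B) is proved.

Since XCB is a single axiom for the classical fragment in $E$ alone, (A) and (B) together show that every fragment $L_F$ has either a single axiom or no finite axiomatization at all. Among the purely equivalential fragments of intermediate logics, only the classical one has a single axiom.
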